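\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\calA{\mathcal{A}}
\def\calE{\mathcal{E}}
\def\tp{\tilde p}
\def\tq{\tilde q}
\def\tphi{\tilde\phi}
\def\norm#1{\|#1\|}
\def\inner#1#2{\langle #1,#2\rangle}

\title[Scattering of three identical bodies]
{Density of scattered beams\\ in the planar problem of three identical bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the scattering of three equal masses in the plane under Newtonian attraction. Given any three distinct incoming velocities, we prove that almost every triple of outgoing velocities compatible with the conservation of energy and momentum is attained, in some order, by a motion without collisions. Thus, for three indistinguishable bodies, every scattered beam has dense image. This answers a question of Maderna, Venturelli and Montgomery in this case. For labelled bodies we obtain an explicit lower bound for the number of scattering motions. The motions are minimizing lines of the Jacobi-Maupertuis metric on a branched covering of the configuration space with sixteen sheets. We show that triple collision is avoided on ten of the sheets, and that escape to infinity cannot occur on all ten.
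\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the relation between the past and the future of a motion of the Newtonian three-body problem with positive energy. The bodies have unit masses and move in the plane $\C$, with center of mass at the origin. The configuration space is
\[
X=\{x\in\C^3\mid x_1+x_2+x_3=0\},\qquad \norm{x}^2=|x_1|^2+|x_2|^2+|x_3|^2 .
\]
Its real inner product is denoted $\inner{\ }{\ }$ and its unit sphere $S$. In terms of the sides $w_1=x_2-x_3$, $w_2=x_3-x_1$, $w_3=x_1-x_2$, the equation of motion is
\[
\ddot x=\nabla U(x),\qquad U(x)=|w_1|^{-1}+|w_2|^{-1}+|w_3|^{-1}.
\]
We set $\Delta_k=\{w_k=0\}$ and $\Omega=X\setminus(\Delta_1\cup\Delta_2\cup\Delta_3)$. For $h\geq0$, an absolutely continuous curve has an action and a Jacobi-Maupertuis length,
\[
\calA_{L+h}(x)=\int\Big(\tfrac12\norm{\dot x}^2+U(x)+h\Big)dt,\qquad
\ell_h(x)=\int\sqrt{2(h+U(x))}\,\norm{\dot x}\,dt .
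\]
We have $\calA_{L+h}\geq\ell_h$, with equality exactly when the curve is parametrized with energy $h$. The associated distance on $X$ is denoted $\phi_h$.

\subsection{Hyperbolic motions and the scattering problem}

A motion is \emph{hyperbolic} in the future, with limit shape $b\in\Omega$, if $x(t)=tb+o(t)$ as $t\to+\infty$. Then $\dot x(t)\to b$, and the energy is $\norm{b}^2/2$. The \emph{beam} of $a\in\Omega$ is the family of motions with $\dot x(t)\to a$ as $t\to-\infty$. We write $a\to b$ if the beam of $a$ contains a motion without collisions, defined on $\R$, with limit shape $b\in\Omega$. The set of these $b$ is the \emph{image} of the beam. It is contained in the sphere
\[
S_a=\{b\in X\mid \norm{b}=\norm{a}\}.
\]
The same definitions make sense for any number of bodies and any masses.

For two bodies the image is the whole sphere with two points removed. The problem of describing it for more bodies was raised by Maderna and Venturelli \cite[Question 2]{MV1}. In \cite[Appendix B]{MV3} they point out that even for three bodies it is unknown whether the related pairs are dense. Whether a scattered beam has a dense image is also the last of the four open questions in Montgomery's book \cite{Mon}.

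The problem with one end at infinity is well understood. We will use the following results about it.
\begin{enumerate}
\item[(H1)] For all $x_0\in X$ and $b\in\Omega$ there is a hyperbolic motion with limit shape $b$ which starts at $x_0$, has no collisions for $t>0$, and minimizes $\calA_{L+h}$ between any two of its points, where $h=\norm{b}^2/2$ \cite{MV2}. It is called a \emph{geodesic ray}. The case $x_0=0$ is included.
\item[(H2)] Two hyperbolic motions with the same limit shape remain at bounded distance from each other. This follows from Chazy's expansion \cite{Cha}.
\item[(H3)] The initial conditions of hyperbolic motions form an open set, on which the limit shape is a real analytic submersion. This follows from the analytic linearization at infinity \cite[Theorem 3.1]{DMMY}; see \cite[\S\S4--5]{MV3} for a direct treatment in class $C^1$.
\end{enumerate}

Much less is known with both ends at infinity. Duignan, Moeckel, Montgomery and Yu \cite{DMMY} proved that the image of a generic beam has nonempty interior, using motions in which the bodies remain far apart. Moeckel \cite{Moe} studied the isosceles subproblem, where the shapes form an interval and binary collisions are regularized. For a range of masses that includes equal masses, he showed that essentially all isosceles shapes are attained. Lie and Yu \cite{LY} proved that all pairs are related in the planar problem with a strong force, that is, for potentials of degree at most $-2$. In that setting curves of finite action have no collisions. For the Newtonian potential they describe the problem as largely open.

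\subsection{Three identical bodies}

If the bodies are indistinguishable, the outcome of a scattering experiment is the unordered set of the three final velocities. For a permutation $\varpi$ we write $b^\varpi=(b_{\varpi(1)},b_{\varpi(2)},b_{\varpi(3)})$. Our main result says that almost every outcome permitted by the conservation laws does occur.

\begin{theorem}\label{thm:main}
For every $a\in\Omega$ there is an open set $\mathcal O_a$ of full measure in $S_a$ with the following property. For each $b\in\mathcal O_a$ there is a permutation $\varpi$ such that $a\to b^\varpi$.
\end{theorem}

\begin{remark}
The beam is arbitrary, and no parameter is assumed to be small. We do not take the quotient by rotations: the final velocities are prescribed as vectors in the plane. The motions are classical solutions, free of collisions.
\end{remark}

Our second result concerns labelled bodies. We say that $b$ is \emph{opposite} to $a$ if the triangle $b$ is not collinear, and the triangle $a$ is either collinear or has the other orientation. For $\{i,j,k\}=\{1,2,3\}$, let $D_k(a)\subset\C$ be the closed disc with diameter $[a_i,a_j]$. For $b\in S_a$ we define two $3\times3$ matrices with entries in $\{0,1\}$ by
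\[
A_{kl}=1\iff b_l\notin D_k(a),\qquad
B_{kl}=1\iff D_k(a)\cap D_l(b)=\emptyset ,
\]
and we set
\[
\nu(a,b)=\sum_{k\neq l}A_{kl}+\sum_{k,l}B_{kl}+\sum_kB_{kk}.
\]

\begin{theorem}\label{thm:labelled}
For every $a\in\Omega$ and almost every $b\in S_a$ opposite to $a$, there are at least $6-\nu(a,b)$ motions without collisions, distinct up to time translation, with velocity $a$ at $-\infty$ and velocity $b$ at $+\infty$.
\end{theorem}

For instance, if $a$ is equilateral, then $\nu(a,b)=4$ near all but finitely many of the equilateral triangles $b\in S_a$ with the other orientation.

\begin{remark}
We do not prove density for labelled bodies. Theorem \ref{thm:labelled} says nothing about pairs with the same orientation, or about pairs with $\nu\geq6$. We also do not treat unequal masses or spatial motions.
\end{remark}

We obtain the motions by minimization under a topological constraint. Two things can go wrong. If the constraint is too weak, the minimizers escape to infinity. If it is too strong, they pass through triple collision. We work on Lemaître's regularizing covering \cite{Lem,MM}, where the possible constraints are the sixteen lifts of the final direction, and we count the lifts that suffer from each defect. A lift can produce escape only if it is at angular distance at most $\pi$ from the initial direction. Such lifts are counted by trajectories of a point billiard, and generically there are at most $4+\nu$ of them. On the other hand, we show that triple collision is avoided for ten lifts.

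Several ingredients come from earlier work. The threshold $\pi$ as a coercivity condition is due to Lie and Yu \cite{LY}. Point billiards, and the convexity argument for their uniqueness, are due to Féjoz, Knauf and Montgomery \cite{FKM}, who build on \cite{BFK}. The behavior of topologically constrained minimizers at a Kepler singularity is studied in \cite{ST}. Our test for avoiding triple collision is close in spirit to the threshold of Barutello, Terracini and Verzini \cite{BTV}. The idea of comparing the dynamics at infinity with the dynamics at triple collision underlies \cite{Moe}. What is new here is the two counts and their comparison.

\section{The Lemaître covering}
\label{sec:cover}

The scaling $x(t)\mapsto\lambda x(\lambda^{-3/2}t)$ allows us to assume $\norm{a}=1$. From now on $h=1/2$, and we write $\calA=\calA_{L+h}$ and $\phi=\phi_h$. A motion realizing $a\to b$ arrives from the direction $p=-a$ and leaves in the direction $q=b$. Note that $p$ has the same orientation as $a$. The letter $C$ denotes constants that may change from line to line.

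\subsection{The covering and its group}

Let $Y=\C^2$. For $\zeta=(u,v)\in Y$ we put
\[
z_1=u^2-v^2,\qquad z_2=i(u^2+v^2),\qquad z_3=-2uv .
\]
This maps $Y$ onto the cone $z_1^2+z_2^2+z_3^2=0$, and identifies only $\zeta$ with $-\zeta$. We define $\Pi(\zeta)\in X$ as the configuration with sides $w_k=z_k^2$. Thus $\Pi(\lambda\zeta)=\lambda^4\Pi(\zeta)$ for $\lambda\in\C$. The Pauli matrices
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
anticommute and satisfy $\sigma_1\sigma_2\sigma_3=i$. The matrix $\sigma_k$ changes the sign of $z_k$ and preserves the other two coordinates. Therefore the fibers of $\Pi$ are the orbits of the group
\[
G=Z\cup Z\sigma_1\cup Z\sigma_2\cup Z\sigma_3,\qquad Z=\{\pm1,\pm i\}.
\]
Over $\Omega$, the map $\Pi$ is a covering with sixteen sheets. The lifts of a point of $\Omega$ form four orbits of $Z$, which we call \emph{quartets}.

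A nonzero point over $\Delta_k$ is fixed by exactly one nontrivial element of $G$, namely $\sigma_k$ or $-\sigma_k$. Let
\[
\xi=w_k/\sqrt2,\qquad \eta=\sqrt{3/2}\;x_k
\]
be the Jacobi coordinates of index $k$, so that $\norm{x}^2=|\xi|^2+|\eta|^2$. For $k=3$ we have
\begin{equation}\label{eq:jacobi}
\xi=2\sqrt2\,u^2v^2,\qquad \eta=-\sqrt{2/3}\,(u^4+v^4).
\end{equation}
Near a nonzero point over $\Delta_k$, the Levi-Civita variable $z=2^{-1/4}z_k$ together with $\eta$ gives local coordinates on $Y$, in which $\xi=z^2$.

Let $n(\zeta)\in S^2$ be the Hopf map, $n_k(\zeta)=\zeta^*\sigma_k\zeta/|\zeta|^2$. A computation gives
\[
|w_k|=|\zeta|^4(1-n_k^2).
\]
Hence $\Pi(\zeta)$ is equilateral exactly when $n(\zeta)$ is a vertex of the cube $\{\pm1/\sqrt3\}^3$. The group $Z$ preserves $n$, and $\sigma_k$ acts on $n$ as the rotation of angle $\pi$ about the $k$-th axis. So the two orientations of equilateral triangles correspond to the two tetrahedra inscribed in the cube. The four quartets of an equilateral triangle lie over the four vertices of one of these tetrahedra.

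\subsection{Minimizers in the covering}

A curve in $Y$ is a continuous map whose projection is absolutely continuous. Its action and its lengths are those of its projection. In particular, \emph{Euclidean length} refers to the norm of $X$. Let $\tphi(\zeta,\zeta')$ be the infimum of the action over the curves from $\zeta$ to $\zeta'$, with free time. It is also the infimum of $\ell_h$. We call $\gamma:I\to Y$ a \emph{minimizer} if
\[
\calA(\gamma|_{[s,t]})=\tphi(\gamma(s),\gamma(t))\qquad\text{for all }s<t\text{ in }I.
\]
A minimizer has energy $1/2$ almost everywhere. Its action therefore bounds from above both its duration and its Euclidean length.

By \cite[Theorem 2.11]{MV2},
\begin{equation}\label{eq:holder}
\phi(x,y)\leq C\big(\norm{x-y}+\norm{x-y}^2\big)^{1/2}.
\end{equation}
Minimizers in $X$ have no collisions at interior times, by Marchal's theorem \cite{Mar,Che}, so they can be lifted. It follows that $\tphi(0,\zeta)=\phi(0,\Pi\zeta)$.

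The map $\Pi$ is proper and has finite fibers. Hence, on a bounded part of $Y$, a connected set with small projection is itself small. Together with \eqref{eq:holder} this shows that $\tphi$ is continuous. It also shows that a bounded family of curves with equicontinuous projections is equicontinuous. Tonelli's argument thus applies in $Y$ as it does in $X$. Any two distinct points are joined by a minimizer, and a locally uniform limit of minimizers is a minimizer. However, minimizers in $Y$ may have collisions.

\subsection{Angles}

We write $r(\zeta)=\norm{\Pi\zeta}$ and $\tilde S=\Pi^{-1}(S)$. The \emph{direction} of $\zeta\neq0$ is $\hat\zeta=r(\zeta)^{-1/4}\zeta\in\tilde S$. The \emph{angular length} of a curve $\gamma$ in $Y\setminus\{0\}$ is the Euclidean length of $\hat\gamma$. Let $\angle$ be the resulting length distance on $\tilde S$.

\begin{definition}
Let $\tp\in\tilde S$ be given. A point $\tq\in\tilde S$ is \emph{short} if $\angle(\tp,\tq)<\pi$, and \emph{long} if $\angle(\tp,\tq)>\pi$.
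\end{definition}

\begin{lemma}[{\cite[Lemma 3.1]{LY}}]\label{lem:angle}
Suppose that a curve has $r=R$ at both ends, that $\min r=\rho>0$, and that its angular length is $\theta$. Then its Euclidean length is at least $2R+\rho(\theta-\pi)$.
\end{lemma}

\begin{proof}
We have $\sqrt{dr^2+r^2d\theta^2}\geq\sqrt{1-\rho^2/r^2}\,|dr|+\rho\,d\theta$, and $\int_\rho^R\sqrt{1-\rho^2/r^2}\,dr\geq R-\pi\rho/2$.
\end{proof}

\begin{definition}
Let $\tp,\tq\in\tilde S$ be lifts of $p,q\in S\cap\Omega$.
\begin{enumerate}
\item[(i)] A \emph{line from $\tp$ to $\tq$} is a minimizer $\gamma:\R\to Y\setminus\{0\}$ such that $\hat\gamma(t)\to\tp$ as $t\to-\infty$ and $\hat\gamma(t)\to\tq$ as $t\to+\infty$, and whose projection is, for large $|t|$, a motion with velocity $-p$ at $-\infty$ and $q$ at $+\infty$.
\item[(ii)] An \emph{ejection ray directed by $\tp$} is a lift $\alpha$ of a geodesic ray issued from $0$ with limit shape $p$, such that $\hat\alpha(t)\to\tp$ as $t\to+\infty$.
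\item[(iii)] Two ejection rays $\alpha$ and $\beta$ \emph{admit a shortcut} if for some $s,t>0$
\[
\tphi(\alpha(s),\beta(t))<\tphi(0,\alpha(s))+\tphi(0,\beta(t)).
\]
\end{enumerate}
\end{definition}

\section{Proof of the main theorems and some consequences}

\subsection{Theorem of the ten lifts}

The main theorems follow from four results, which we state now and prove in the remaining sections. In all of them, $p,q\in S\cap\Omega$ and $\tp$ is a lift of $p$. We say that a set of lifts of $q$ is \emph{of type $(4,2,2,2)$} if it consists of one whole quartet and two points from each of the other three.

\begin{theorem}[Theorem of the ten lifts]\label{thm:ten}
If $q$ is opposite to $p$, there is a set $\Gamma$ of lifts of $q$, of type $(4,2,2,2)$, with the following property. For each $\tq\in\Gamma$ there are ejection rays directed by $\tp$ and $\tq$ which admit a shortcut.
\end{theorem}

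\begin{theorem}[Existence of lines]\label{thm:lines}
Let $\tq$ be a long lift of $q$. If two ejection rays directed by $\tp$ and $\tq$ admit a shortcut, then there is a line from $\tp$ to $\tq$.
\end{theorem}

\begin{proposition}[Short lifts]\label{prop:short}
\leavevmode
\begin{enumerate}
\item[(1)] The number of short lifts of $q$ is at most $4+\nu(-p,q)$.
\item[(2)] Among the three permutations of either parity there is one, say $\varpi$, such that the set of short lifts of $q^\varpi$ contains no set of type $(4,2,2,2)$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Binary collisions]\label{prop:coll}
For given $\tp$, the points $q$ such that some line from $\tp$ to a lift of $q$ has a collision form a null set in $S$.
\end{proposition}

These are proved in Sections \ref{sec:ten}, \ref{sec:lines}, \ref{sec:short} and Appendix \ref{app:coll}, respectively.

\subsection{Proof of the main results}

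Fix $a\in S\cap\Omega$ and a lift $\tp$ of $p=-a$. Over $\Omega$, the function $\angle(\tp,\cdot)$ is locally Lipschitz, and its gradient has norm one almost everywhere. Its level sets are therefore null. Let $\mathcal N\subset S$ be the null set formed by
\begin{itemize}
\item the collinear configurations,
\item the points having a lift at distance exactly $\pi$ from $\tp$,
\item the exceptional points of Proposition \ref{prop:coll}.
\end{itemize}
Suppose that $q\notin\mathcal N$ is opposite to $p$, and let $\Gamma$ be given by Theorem \ref{thm:ten}. Each $\tq\in\Gamma$ which is not short is long. By Theorem \ref{thm:lines} there is then a line from $\tp$ to $\tq$. This line has no collisions, so it projects to a motion realizing $a\to q$.

\begin{proof}[Proof of Theorem \ref{thm:labelled}]
By item (1) of Proposition \ref{prop:short}, at least $10-(4+\nu(a,q))$ points of $\Gamma$ are not short. The corresponding motions are distinct, since a motion without collisions in the beam of $a$ has only one lift whose direction tends to $\tp$ in the past.
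\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For almost every $b\in S$, none of the six points $b^\varpi$ is in $\mathcal N$. For one of the two parities, all the corresponding points $b^\varpi$ are opposite to $a$. Choose $\varpi$ of this parity as in item (2) of Proposition \ref{prop:short}, and put $q=b^\varpi$. Then some point of $\Gamma$ is not short, so $a\to b^\varpi$.

It remains to find an open set. By (H3), the motions of the beam which are free of collisions and hyperbolic in the future are locally parametrized, up to time translation, by analytic manifolds of dimension three. The final velocity is an analytic map from these manifolds to $S$. The image of its regular points is open. By Sard's theorem it differs from the image of the beam by a null set. We take for $\mathcal O_a$ the union of the six relabellings of this open set.
\end{proof}

\subsection{Corollaries of the main theorems}

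Relabellings are isometries of $S_a$. So Theorem \ref{thm:main} gives a lower bound for labelled bodies which is uniform in the beam.

\begin{corollary}
The image of every beam has nonempty interior, and it covers at least one sixth of the measure of $S_a$.
\end{corollary}

For indistinguishable bodies we obtain the answer to the question in \cite[Appendix B]{MV3}.

\begin{corollary}
Among the pairs of unordered triples of planar velocities with zero total momentum and the same positive energy, those which are related by scattering are dense.
\end{corollary}

\section{The short lifts}
\label{sec:short}

In this section $a=-p$ and $b=q$. Short lifts are reached by trajectories of a point billiard, and we count their itineraries.

\subsection{Itineraries}

We call the following words \emph{admissible}:
\begin{itemize}
\item the empty word and the three words $(k)$;
\item the words $(k,l)$ with $k\neq l$ and $A_{kl}=1$;
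\item the words $(k,j,l)$ with $j\notin\{k,l\}$ and $B_{kl}=1$.
\end{itemize}
There are exactly $4+\nu(a,b)$ of them. Hence the next lemma proves item (1) of Proposition \ref{prop:short}.

\begin{lemma}\label{lem:words}
There is an injective map from the short lifts of $q$ to the admissible words. If $\tq$ has word $(k_1,\dots,k_m)$, then it is joined to $\tp$ by a curve of angular length less than $\pi$ which passes successively over nonzero points of $\Delta_{k_1},\dots,\Delta_{k_m}$.
\end{lemma}

\begin{proof}
Let $\tq$ be short. The cone over an arc of length less than $\pi$ is isometric to a convex plane sector. So some curve from $\tp$ to $\tq$ has Euclidean length less than $2$. We choose a curve $\gamma$ of least Euclidean length. It avoids the origin, and by Lemma \ref{lem:angle} its angular length is less than $\pi$.

\smallskip\noindent\emph{Definition of the word.}
Near a nonzero point over $\Delta_k$, the Euclidean metric is the product of the $\eta$-plane with a flat cone of angle $4\pi$, whose coordinate is $z$. The two components of a geodesic in a product are geodesics of constant speed. Since $p\in\Omega$, it follows that $\gamma$ has only finitely many collisions. At each of them $\dot\eta$ is continuous, and $z$ describes two rays which make an angle at least $\pi/2$ in the $z$-plane.

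Given the projection of $\gamma$ and the incoming ray, there are two possible outgoing rays, and they are opposite. Only one of them satisfies the angle condition, unless both are perpendicular to the incoming ray. In that case the projection goes straight through $\Delta_k$. We then \emph{keep} the collision if $z$ turns left, and discard it if $z$ turns right. All other collisions are kept.

The projection of $\gamma$ is now a polygon with vertices $x^0=p,x^1,\dots,x^m,x^{m+1}=q$, where the $x^j\in\Delta_{k_j}\setminus\{0\}$, $1\leq j\leq m$, are the kept collisions. The word of $\tq$ is $(k_1,\dots,k_m)$. Consecutive letters are distinct, since no edge is contained in a $\Delta_k$.

\smallskip\noindent\emph{Injectivity.}
By the continuity of $\dot\eta$, the point $(x^1,\dots,x^m)$ is critical for the convex function $\sum_{j=0}^m\norm{x^{j+1}-x^j}$ on $\Delta_{k_1}\times\dots\times\Delta_{k_m}$. So it is a minimum. Suppose that two such polygons have the same word. Then each term of the sum is affine on the segment between them, so corresponding edges are parallel. A line which is not contained in $\Delta_k$ meets it at most once. Starting from $p$, we find that the two polygons coincide. By the rule above, the polygon and its vertices determine $\gamma$, and hence $\tq$.

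\smallskip\noindent\emph{Admissibility.}
We have $\Delta_1=\C\,(2,-1,-1)$, and similarly for the other indices. Thus nonzero vectors in two different $\Delta_k$ make an angle at least $\pi/3$. Consequently $m\leq3$ (compare \cite{Gas}).

We also have $\Delta_k^\perp=\{y\in X\mid y_k=0\}$. Suppose there are vectors $y^0=a,y^1,\dots,y^m=b$ in the closed unit ball of $X$ such that $y^{j-1}$ and $y^j$ have the same component of index $k_j$. Then the length of the polygon is at least
\[
\sum_{j=0}^m\inner{y^j}{x^{j+1}-x^j}=\inner bq-\inner ap=2,
\]
which is false. So there are no such vectors.

Now, a vector $y\in X$ with $y_k=a_k$ is in the unit ball if and only if $y_l\in D_k(a)$, where $l$ is either of the other indices. If the word is $(k,l)$ and $b_l\in D_k(a)$, we could take $y^1_k=a_k$ and $y^1_l=b_l$. If the word is $(k,j,l)$ and there is a point $c\in D_k(a)\cap D_l(b)$, we could take $y^1_k=a_k$, $y^1_j=y^2_j=c$ and $y^2_l=b_l$. Therefore the word is admissible.
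\end{proof}

\subsection{Two triangles and six discs}

The matrices $A$ and $B$ do not change under a common dilation of $a$ and $b$. In this subsection we normalize $\norm a^2=\norm b^2=6$, and a dot denotes the inner product of the plane. Then $a_i\cdot a_j=|a_k|^2-3$ for $\{i,j,k\}=\{1,2,3\}$. So the power of $b_l$ with respect to $D_k(a)$ is
\[
P_{kl}=(b_l-a_i)\cdot(b_l-a_j)=|a_k|^2+|b_l|^2+a_k\cdot b_l-3 .
\]
By symmetry, this is also the power of $a_k$ with respect to $D_l(b)$. We have $A_{kl}=1$ if and only if $P_{kl}>0$. Relabelling $a$ permutes the rows of $A$ and $B$, relabelling $b$ permutes their columns, and exchanging $a$ with $b$ transposes them.

\begin{lemma}\label{lem:discs}
\leavevmode
\begin{enumerate}
\item[(i)] At least one entry of $A$ is zero.
\item[(ii)] If $B_{11}=1$, then $A_{12}=A_{13}=A_{21}=A_{31}=1$ and $A_{23}A_{32}=A_{22}A_{33}=0$.
\end{enumerate}
\end{lemma}

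\begin{proof}
(i) We may assume that $\rho=|a_k|$ is the least of the six numbers $|a_j|$, $|b_j|$. Since $\sum_lP_{kl}=3\rho^2-3$, we are done if $\rho\leq1$.

Let $\rho>1$. For $\{i,j,l\}=\{1,2,3\}$ we have $(b_l-b_i)\cdot(b_l-b_j)=3|b_l|^2-3>0$. So the triangle $b$ is acute, and $a_k$ lies in the convex sector spanned by two of its vertices $b_i,b_j$. On the arc $|y|=\rho$ of this sector, the function
\[
(y-b_i)\cdot(y-b_j)=\rho^2-y\cdot(b_i+b_j)+b_i\cdot b_j
\]
is largest at an endpoint, say $y=\rho b_i/|b_i|$. There it equals
\[
(\rho-|b_i|)\,\big(\rho-b_i\cdot b_j/|b_i|\big).
\]
The first factor is at most zero. The second is positive, because $|b_l|^2\leq4$ gives $b_i\cdot b_j\leq1$. Hence $P_{kl}\leq0$.

(ii) The first four equalities say that the ends of the diameter of each disc lie outside the other disc. Write $a_2,a_3=o\pm d$ and $b_2,b_3=o'\pm d'$. Then $3|o|^2+|d|^2=3|o'|^2+|d'|^2=3$, and we get
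\[
P_{23}+P_{32}=|d-d'|^2-|o-o'|^2,\qquad P_{22}+P_{33}=|d+d'|^2-|o-o'|^2 .
\]
Both sums are negative, since the hypothesis is $|o-o'|>|d|+|d'|$.
\end{proof}

\begin{lemma}\label{lem:relabel}
Among the three permutations of either parity there is one, say $\varpi$, for which one of the following holds.
\begin{enumerate}
\item[(i)] $\nu(a,b^\varpi)\leq5$.
\item[(ii)] $\nu(a,b^\varpi)=6$, and for some ordering $k,j,l$ of the indices, either both $(k,j,l)$ and $(k,l,j)$, or both $(j,l,k)$ and $(l,j,k)$, are admissible for $(a,b^\varpi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|A|$ and $|B|$ be the sums of the entries of the two matrices. Then
\[
\nu(a,b^\varpi)=|A|+|B|+\sum_k\big(B_{k\varpi(k)}-A_{k\varpi(k)}\big).
\]
The graphs of the three permutations of a given parity form a partition of the nine positions. Since the statement concerns both parities, we may permute rows and columns freely.

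If $|B|=0$, the three values of $\nu$ add up to $2|A|\leq16$. One of them is at most $5$.

Suppose that $|B|=1$, say $B_{11}=1$. Two of our permutations have $\varpi(1)\neq1$. Each passes through two of the positions $12,13,21,31$ and through one position of the lower right $2\times2$ block. These last two positions form a diagonal of the block. Let $\delta$ be the sum of the entries of $A$ on this diagonal. Lemma \ref{lem:discs} gives $\delta\leq1$ and $|A|\leq6+\delta$. For the better of the two permutations we obtain $\nu\leq(6+\delta)+1-(2+\delta)=5$.

Suppose that $|B|\geq2$. We cannot have $B_{11}=B_{22}=1$, since the second equality forces $A_{23}=A_{32}=1$ and the first forbids it. So any two nonzero entries of $B$ share a row or a column. Assume first that $B_{11}=B_{12}=1$. Lemma \ref{lem:discs}, applied to both entries, gives
\[
A=\begin{pmatrix}1&1&1\\1&1&0\\1&1&0\end{pmatrix}.
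\]
In particular $B_{13}=0$, so $|B|=2$. The permutation with $\varpi(1)=3$ has $\nu=7+2-3=6$, and the words $(1,2,3)$ and $(1,3,2)$ are admissible for it. If the two entries share a column, the transposed argument gives the reversed words.
\end{proof}

\subsection{Proof of item (2) of Proposition \ref{prop:short}}

We replace $q$ by $q^\varpi$, with $\varpi$ given by Lemma \ref{lem:relabel}. In case (i) there are at most nine short lifts, and there is nothing to prove.

In case (ii) there are at most ten. Suppose that they contain a set $\Gamma$ of type $(4,2,2,2)$. Then $\Gamma$ is the set of short lifts, and every admissible word is the word of a short lift. Assume first that $(1,2,3)$ and $(1,3,2)$ are admissible.

Let $\tq$ be the lift with word $(1,2,3)$, and consider the curve given by Lemma \ref{lem:words}. Its three collision points are fixed by elements $s_1,s_2,s_3$ of $G$, with $s_k=\pm\sigma_k$. Applying $s_k$ to the part of the curve after the $k$-th collision does not change its projection. We identify the lifts of $q$ with $G$ by $g\mapsto g\tq$. Then $\Gamma$ contains
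\[
\Theta=\{s_1^{\epsilon_1}s_2^{\epsilon_2}s_3^{\epsilon_3}\mid \epsilon_1,\epsilon_2,\epsilon_3\in\{0,1\}\}.
\]
This set meets each quartet in two elements whose ratio is $\pm i$. In particular, no nonempty subset of $\Theta$ is invariant under $-1$. Moreover $s_1\Theta=\Theta=\Theta s_3$.

In the same way, the word $(1,3,2)$ gives a set $\Theta'\subset\Gamma$ which meets each quartet in two elements. Since conjugation in $G$ changes the $\sigma_k$ only by signs, it satisfies $s'\Theta'=\Theta'=\Theta's''$ with $s'=\pm\sigma_1$ and $s''=\pm\sigma_2$.

The sets $\Theta$ and $\Theta'$ agree on the three quartets where $\Gamma$ has only two points. Multiplication by $\sigma_1$ exchanges two of these three quartets. The part of $\Theta$ in these two is thus invariant under $s_1s'$, which forces $s'=s_1$. But $s_1$ maps the third of these quartets onto the remaining one, so $\Theta=\Theta'$. Then $\Theta$ is invariant under right multiplication by $(s_3s'')^2=-1$, a contradiction.

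For the words $(2,3,1)$ and $(3,2,1)$ the proof is the same, with left and right exchanged.\qed

\section{Existence of lines}
\label{sec:lines}

We obtain the lines as limits of minimizers whose ends go to infinity along the two ejection rays. The following estimates are uniform up to collisions.

\begin{lemma}\label{lem:upper}
Let $\gamma$ be a minimizer with $r=r_0$ and $r=r_1$ at its two ends. Then
\[
\calA(\gamma)\leq r_0+r_1+C\big(1+r_0^{2/3}+r_1^{2/3}\big).
\]
\end{lemma}

\begin{proof}
By the triangle inequality through the origin, it suffices to show that $\phi(0,x)\leq\norm x+C(1+\norm x^{2/3})$. For $\norm x\leq1$ this follows from \eqref{eq:holder}. Otherwise let $\lambda=\norm x^{2/3}$. A comparison of volumes gives a point $y$ with $\norm{y-x}\leq\lambda$ whose three sides are longer than $\lambda/C$. Using $\sqrt{1+2U}\leq1+\sqrt{2U}$ on the segment $[0,y]$, we find
\[
\phi(0,y)\leq\norm y+2\norm y\sqrt{2U(y)}\leq\norm x+C\lambda .
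\]
Finally, $\phi(y,x)\leq C\lambda$ by \eqref{eq:holder}.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\gamma:[0,T]\to Y\setminus\{0\}$ be a minimizer on which $r$ attains its minimum $\rho$ at $t=0$. Let $\max(1,\rho)\leq R\leq r(\gamma(T))$. Then the angular length of $\gamma$ after the last time at which $r=R$ is at most
\[
C\big((\rho/R)^{1/2}+R^{-1/6}\big).
\]
\end{lemma}

\begin{proof}
Let $R_j=2^jR$, and let $J$ be such that $R_J\leq r(\gamma(T))<R_{J+1}$. For $0\leq j\leq J$ let $t_j$ be the last time at which $r=R_j$, and put $t_{J+1}=T$. On $[t_j,t_{j+1}]$ we have $r\geq R_j$, and the net increase $d_j$ of $r$ is at most $R_j$. If $\theta_j$ is the angular length of this piece, its Euclidean length is at least $(d_j^2+R_j^2\theta_j^2)^{1/2}$.

We apply Lemma \ref{lem:upper} on $[0,t_{j+1}]$, and subtract the Euclidean length on $[0,t_j]$, which is at least $R_j-\rho$. This shows that the length of the piece is at most $d_j+\epsilon_j$, where $\epsilon_j=2\rho+CR_j^{2/3}\leq CR_j$. Therefore
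\[
\theta_j^2\leq\frac{\epsilon_j(2d_j+\epsilon_j)}{R_j^2}\leq C\big(\rho/R_j+R_j^{-1/3}\big).
\]
Taking square roots and summing over $j$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lines}]
Let $\alpha$ and $\beta$ be the two rays. For each positive integer $n$ choose points $\alpha_n$ and $\beta_n$ on them with $r=n$. The rays are minimizers issued from the origin, and they admit a shortcut. Hence there is $\epsilon>0$ such that, for large $n$,
\begin{equation}\label{eq:gain}
\tphi(\alpha_n,\beta_n)\leq\tphi(0,\alpha_n)+\tphi(0,\beta_n)-\epsilon .
\end{equation}
Let $\gamma_n$ be a minimizer from $\alpha_n$ to $\beta_n$. We shift the time so that $r$ attains its minimum $\rho_n$ at $t=0$.

\smallskip\noindent\emph{The minimizers stay away from the origin.}
By the triangle inequality,
\[
\tphi(\alpha_n,\beta_n)=\tphi(\alpha_n,\gamma_n(0))+\tphi(\gamma_n(0),\beta_n)
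\geq\tphi(0,\alpha_n)+\tphi(0,\beta_n)-2\tphi(0,\gamma_n(0)).
\]
With \eqref{eq:gain} and \eqref{eq:holder}, this bounds $\rho_n$ from below by a positive constant.

\smallskip\noindent\emph{The minimizers do not escape.}
Write $\angle(\tp,\tq)=\pi+4\delta$, with $\delta>0$. For large $n$, the angular length of $\gamma_n$ is at least $\pi+3\delta$. Suppose that $\rho_n\to\infty$ along a subsequence. Fix $K>1$ large, and let $R_n=\min(K\rho_n,n)$. Consider the part of $\gamma_n$ between the first and the last time at which $r=R_n$.

If $R_n=n$, this part is the whole curve. Otherwise, by Lemma \ref{lem:tail}, each of the two omitted pieces has angular length at most $\delta$, provided $K$ and $n$ are large. In both cases the central part has angular length at least $\pi+\delta$. Lemmas \ref{lem:angle} and \ref{lem:upper} then give
\[
2R_n+\delta\rho_n\leq2R_n+C\big(1+(K\rho_n)^{2/3}\big),
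\]
which is impossible for large $n$. So $\rho_n$ is bounded.

\smallskip\noindent\emph{Passage to the limit.}
Write $r_n(t)=r(\gamma_n(t))$. The action of $\gamma_n$ between the times $0$ and $t$ is at most $C(1+r_n(t))$. It is at least $|t|$, and also at least $(r_n(t)-\rho_n)^2/(2|t|)$. Hence
\begin{equation}\label{eq:linear}
|t|/C-1\leq r_n(t)\leq C(1+|t|).
\end{equation}
So the domains of the $\gamma_n$ exhaust $\R$, and the actions are bounded on compact intervals. A subsequence converges locally uniformly to a minimizer $\gamma:\R\to Y\setminus\{0\}$, which also satisfies \eqref{eq:linear}.

Let $R$ be large. By \eqref{eq:linear} and Lemma \ref{lem:tail}, we have $\angle(\hat\gamma_n(t),\hat\beta_n)\leq CR^{-1/6}$ for $t>C(1+R)$ and large $n$. Letting $n\to\infty$ and then $R\to\infty$, we obtain $\hat\gamma(t)\to\tq$ as $t\to+\infty$.

Since $q\in\Omega$, the projection $x(t)$ has no collisions for large $t$. There it is a motion of energy $1/2$, with $\ddot x=O(t^{-2})$. Its velocity thus converges to a unit vector, which must be $q$. The past is treated in the same way.
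\end{proof}

\section{Proof of the theorem of the ten lifts}
\label{sec:ten}

We first show that ejection rays start from equilateral triangles. We then describe explicit paths which join one lifted equilateral triangle to ten lifts of another. Finally we prove that these paths give shortcuts.

\subsection{The beginning of an ejection ray}

\begin{lemma}\label{lem:lagrange}
For each $p\in S\cap\Omega$ there is a geodesic ray $x(t)$ issued from $0$, with limit shape $p$, whose shape tends to that of an equilateral triangle as $t\to0$. This triangle has the orientation of $p$ if $p$ is not collinear. If $p$ is collinear, its orientation can be prescribed.
\end{lemma}

\begin{proof}
Take the ray given by (H1). We use the classical asymptotics of triple collision \cite[\S\S12--13]{SM}. The shape of $x(t)$ tends to that of a central configuration. Moreover, along some sequence $\epsilon\to0$, the motions $\epsilon^{-2/3}x(\epsilon t)$ converge on compact subsets of $(0,+\infty)$ to a homothetic parabolic motion with this shape. The rescaled motions minimize the action with fixed ends and fixed time. So the second variation along the limit is nonnegative.

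This excludes the collinear central configurations, by a known argument (see \cite{BS,MMS}). Indeed, up to a rotation and a relabelling, the limit would be $\lambda(t)(-1,0,1)$, with $5/(4\lambda^3)=2/(9t^2)$. For the variation $iy(t)(1,-2,1)$, with $y$ real, the second variation is
\[
6\int\Big(\dot y^2-\frac{3}{\lambda^3}y^2\Big)dt=6\int\Big(\dot y^2-\frac{8}{15\,t^2}y^2\Big)dt .
\]
This is negative for some $y$ with compact support in $(0,+\infty)$, since $8/15$ exceeds Hardy's constant $1/4$. So the limit shape is equilateral.

Suppose that $x(t_0)$ is collinear for some $t_0>0$. Reflecting $x|_{[0,t_0]}$ in the line of the bodies gives another minimizer, which must be smooth at $t_0$. Then $\dot x(t_0)$ is along this line, so the whole motion and $p$ are collinear. Thus, if $p$ is not collinear, the orientation of $x(t)$ is that of $p$ for all $t>0$. If $p$ is collinear, reflecting the whole ray in the line of $p$ reverses the orientation and preserves the limit shape.
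\end{proof}

\subsection{Walks on the cube}

Let $\calE\subset\tilde S$ be the set of lifts of the equilateral triangles in $S$. It consists of eight circles, one over each vertex of the cube. We identify a face of the cube with its outer unit normal $f$, and set
\[
Q_f=\tfrac1{\sqrt2}\big(1-i(f_1\sigma_1+f_2\sigma_2+f_3\sigma_3)\big)\in SU(2).
\]
This matrix acts on $n$ as the positive rotation of angle $\pi/2$ about $f$, and $Q_f^4=-1$. If $f$ lies on the $k$-th axis, substitution shows that $Q_f$ preserves $w_k$ and exchanges the other two sides. So it induces on $X$ a relabelling followed by $x\mapsto-x$.

Let $\zeta\in\calE$ lie over a vertex of the face $f$. Let $(\xi,\eta)$ be the Jacobi coordinates of index $k$ of $\Pi\zeta$, where $f$ lies on the $k$-th axis. They satisfy $|\xi|=|\eta|=1/\sqrt2$ and $\xi/\eta=\pm i$. For $\epsilon=\pm1$, the \emph{half-turn} associated with $(f,\epsilon)$ is the lift starting at $\zeta$ of the path
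\[
\chi\mapsto\big(e^{i\epsilon\chi/2}\xi,\;e^{-i\epsilon\chi/2}\eta\big),\qquad 0\leq\chi\leq\pi .
\]
Along it one side has length $1$, and the squares of the other two are $1\pm\frac{\sqrt3}2\sin\chi$. So there are no collisions, and $U=3W(\chi)$, where
\begin{equation}\label{eq:W}
W(\chi)=\frac13\Big(1+\big(1+\tfrac{\sqrt3}2\sin\chi\big)^{-1/2}+\big(1-\tfrac{\sqrt3}2\sin\chi\big)^{-1/2}\Big).
\end{equation}

\begin{lemma}\label{lem:halfturn}
This half-turn ends at $(e^{i\pi/8}Q_f)^\epsilon\zeta$.
\end{lemma}

\begin{proof}
The group generated by the $Q_f$ is transitive on the faces, and maps half-turns to half-turns with the same $\epsilon$. So we may take $f=(0,0,1)$. Then $\zeta=(u,v)$ with $|v|<|u|$.

Consider first the path $(e^{i\epsilon\chi}\xi,\eta)$. By \eqref{eq:jacobi}, along its lift the number $\tau=(v/u)^2$ satisfies
\[
\tau+\tau^{-1}=-2\sqrt3\,e^{-i\epsilon\chi}\,\eta/\xi .
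\]
The right side has modulus greater than $2$, so $\tau$ remains the unique root in the unit disc. At $\chi=\pi$ it has become $-\tau$. Thus $1+\tau^2$ describes a loop in the right half-plane. It follows that the argument of $\tau$ changes by $\epsilon\pi$. Since $u^4(1+\tau^2)$ is constant, it also follows that $u$ returns to its initial value. So this lift ends at $(u,i^\epsilon v)=(e^{i\pi/4}Q_f)^\epsilon\zeta$. The half-turn is obtained by multiplying this lift by $e^{-i\epsilon\chi/8}$.
\end{proof}

Consider an oriented edge of the cube, from $n$ to $n'$. We name its two faces $f,f'$ so that $Q_f$ and $Q_{f'}^{-1}$ both take $n$ to $n'$. For $\zeta$ over $n$ we have
\begin{equation}\label{eq:third}
Q_{f'}Q_f\,\zeta=e^{-i\pi/3}\zeta .
\end{equation}
By symmetry it suffices to check this for $n=(1,1,1)/\sqrt3$, $f=(1,0,0)$ and $f'=(0,0,1)$. Then $Q_{f'}Q_f=\frac12(1-i(\sigma_1+\sigma_2+\sigma_3))$, while $(\sigma_1+\sigma_2+\sigma_3)\zeta=\sqrt3\,\zeta$.

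We define the \emph{transport} along this edge by
\[
M\zeta=e^{i\pi/6}Q_f\,\zeta=e^{-i\pi/6}Q_{f'}^{-1}\zeta .
\]
It commutes with scalars, and it has the following properties.
\begin{enumerate}
\item[(T1)] The half-turns $(f,1)$ and $(f',-1)$ end at $e^{-i\pi/24}M\zeta$ and $e^{i\pi/24}M\zeta$.
\item[(T2)] The transport along the reversed edge is $M^{-1}$.
\item[(T3)] The transport around any face, in the positive sense, is multiplication by $(e^{i\pi/6}Q_f)^4=e^{-i\pi/3}$.
\end{enumerate}

We call \emph{test path} a curve $[0,3\pi]\to\tilde S$ obtained by concatenating three half-turns and multiplying the result by $e^{i\omega\chi/4}$, where $\omega$ is a constant with $|\omega|\leq1/18$.

\begin{lemma}\label{lem:reach}
Let $\zeta\in\calE$ lie over the vertex $n$. The endpoints of the test paths starting at $\zeta$ cover the whole circle over $-n$, and a closed half of the circle over each of the three neighbors of $n$.
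\end{lemma}

\begin{proof}
Fix a walk of three edges from $n$, and let $\zeta_0$ be the transport of $\zeta$ along it. By (T1), the choices of half-turns along this walk give the endpoints $e^{ij\pi/24}\zeta_0$, with $j=\pm1,\pm3$. The choice of $\omega$ adds any phase in $[-\pi/24,\pi/24]$. So we reach $e^{i\psi}\zeta_0$ for all $|\psi|\leq\pi/6$.

A neighbor $n'$ is reached by going forth, back and forth along the edge $nn'$, or by going around either of its two faces. By (T2) and (T3) the three transports are $M\zeta$ and $e^{\pm i\pi/3}M\zeta$. We therefore reach $e^{i\psi}M\zeta$ for all $|\psi|\leq\pi/2$.

There are six walks of three edges from $n$ to $-n$. Taken in their cyclic order, they sweep out the surface of the cube one face at a time. By (T3) their transports are six equally spaced points of the circle over $-n$. The arcs of half-width $\pi/6$ around these points cover the circle.
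\end{proof}

\subsection{The length of a test path}

Let $s(\chi)$ be the projection of a test path. Since $W$ has period $\pi$, we have $U(s(\chi))=3W(\chi)$ on all of $[0,3\pi]$. Moreover
\[
\tfrac14\norm{s'}^2=\tfrac14\big(\tfrac14+\omega^2\big)\leq\kappa^2,\qquad \kappa=\sqrt{82}/36 .
\]
For a positive function $\varrho$, the curve $x(\chi)=\varrho(\chi)^2s(\chi)$ thus satisfies
\begin{equation}\label{eq:l0}
\ell_0(x)\leq2\sqrt6\int_0^{3\pi}\sqrt{W\,(\varrho'^2+\kappa^2\varrho^2)}\;d\chi .
\end{equation}
The next two lemmas contain all the numerical work of the paper.

\begin{lemma}\label{lem:W}
We have $1\leq W(\chi)\leq1+0.27\,\chi^2$ on $[0,\pi/2]$. The mean value of $W$ over a period is less than $1.189$.
\end{lemma}

\begin{proof}
For $0\leq\chi\leq\pi/2$ we have the expansions with positive coefficients
\begin{align*}
W-1&=\sum_{j\geq1}c_j\sin^{2j}\chi,& c_j&=\frac23\binom{4j}{2j}\Big(\frac3{64}\Big)^j,\\
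\chi^2&=\sum_{j\geq1}d_j\sin^{2j}\chi,& d_j&=\frac{4^j}{2j^2\binom{2j}{j}} .
\end{align*}
Furthermore $\sum c_j=W(\pi/2)-1=\frac23(\sqrt3-1)<0.4881$. The partial sums compare as follows.
\[
\begin{array}{c|ccccccc}
J&1&2&3&4&5&6&\geq7\\ \hline
\sum_{j\leq J}c_j\leq&0.1875&0.2901&0.3535&0.3950&0.4228&0.4420&0.4881\\[2pt]
0.27\sum_{j\leq J}d_j\geq&0.27&0.36&0.408&0.438&0.460&0.477&0.490
\end{array}
\]
Summation by parts gives the first assertion.

The mean values of $\sin^{2j}\chi$ decrease with $j$, and the first four are $\frac12,\frac38,\frac5{16},\frac{35}{128}$. We have $c_1=0.1875$, $c_2<0.1026$, $c_3<0.0635$ and $\sum_{j\geq4}c_j<0.1346$. So the mean value of $W$ is less than
\[
1+\tfrac12(0.1875)+\tfrac38(0.1026)+\tfrac5{16}(0.0635)+\tfrac{35}{128}(0.1346)<1.189 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cheap}
For every test path there is a positive Lipschitz function $\varrho$, with $\varrho(0)=\varrho(3\pi)=1$, such that $x=\varrho^2s$ satisfies $\ell_0(x)<4\sqrt6$.
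\end{lemma}

\begin{proof}
We construct a function $F:[0,3\pi/2]\to(-1,0]$, of class $C^1$ except for an upward jump at $\pi/2$, such that
\begin{equation}\label{eq:F}
F'\geq\kappa\sqrt{W-F^2},\qquad F(3\pi/2)=0 .
\end{equation}

On $[0,\pi/2)$ we take $F=-1+(\chi+\delta)^2/12$, with $\delta>0$ small. By Lemma \ref{lem:W},
\[
\kappa^2(W-F^2)\leq\tfrac{82}{1296}\big(0.27+\tfrac16\big)(\chi+\delta)^2<\tfrac1{36}(\chi+\delta)^2=F'^2 .
\]
Since $1-\pi^2/48>0.7943$, the left limit of $F$ at $\pi/2$ is less than $-0.794$ if $\delta$ is small enough.

On $[\pi/2,3\pi/2]$ we take $F(\chi)=-y(3\pi/2-\chi)$, where
\[
y'(t)=\kappa\sqrt{W(3\pi/2-t)-y(t)^2},\qquad y(0)=0 .
\]
We have $W\geq1$ and $\kappa>1/4$. So, as long as $y<1$ and $t\leq\pi$, we have $y(t)\geq\sin(t/4)$. The mean value of $\sin^2(t/4)$ on $[0,\pi]$ is $\frac12-\frac1\pi>0.181$, and $\kappa\pi<0.7903$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:W},
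\[
y(t)\leq\kappa\int_0^\pi\!\sqrt{W(3\pi/2-t')-\sin^2(t'/4)}\;dt'
<0.7903\,\sqrt{1.189-0.181}<0.7935 .
\]
Hence $y$ is defined on $[0,\pi]$, and $F(\pi/2)>-0.7935$. The jump is indeed upward.

Now define $\varrho$ on $[0,3\pi/2]$ by $\varrho(0)=1$ and $\varrho'=\kappa\varrho F/\sqrt{W-F^2}$. By \eqref{eq:F},
\[
\sqrt{W(\varrho'^2+\kappa^2\varrho^2)}=\frac{\kappa\varrho W}{\sqrt{W-F^2}}
=\varrho'F+\kappa\varrho\sqrt{W-F^2}\leq(\varrho F)' .
\]
Since the jump of $\varrho F$ is positive, the integral of the left side over $[0,3\pi/2]$ is at most $-F(0)<1$. We extend $\varrho$ by $\varrho(3\pi-\chi)=\varrho(\chi)$. As $W$ has the same symmetry, \eqref{eq:l0} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ten}]
By Lemma \ref{lem:lagrange} there are geodesic rays issued from $0$, with limit shapes $p$ and $q$, which start from equilateral shapes of opposite orientations. We lift them to ejection rays $\alpha$ and $\beta$, with $\alpha$ directed by $\tp$. Let $\tq_0$ be the lift of $q$ which directs $\beta$.

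Choose $\epsilon_j\to0$ and points $\alpha_j,\beta_j$ on these rays with $r=\epsilon_j$. Passing to a subsequence, we may assume that their directions converge to points $\zeta,\zeta'\in\calE$. The vertices $n(\zeta)$ and $n(\zeta')$ belong to different tetrahedra. So the four quartets of $G\zeta'$ lie over $-n(\zeta)$ and over the three neighbors of $n(\zeta)$. A closed half of a circle contains at least two points of any quartet in that circle. By Lemma \ref{lem:reach} there are ten elements $g\in G$ such that a test path joins $\zeta$ to $g\zeta'$, and such that the points $g\tq_0$ form a set $\Gamma$ of type $(4,2,2,2)$.

Fix such a $g$, and let $x$ be the curve given by Lemma \ref{lem:cheap}. The curve $\epsilon_jx$ has $\ell_0$-length $\sqrt{\epsilon_j}\,\ell_0(x)$, and Euclidean length $O(\epsilon_j)$. The ends of its lift can be joined to $\alpha_j$ and $g\beta_j$ by arcs of Euclidean length $o(\epsilon_j)$, on which $U=O(1/\epsilon_j)$. Hence
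\[
\tphi(\alpha_j,g\beta_j)\leq\sqrt{\epsilon_j}\,\big(\ell_0(x)+o(1)\big).
\]
On the other hand $U\geq3$ on $S$, because $\sum|w_k|^2=3$ there. Therefore
\[
\tphi(0,\alpha_j)+\tphi(0,g\beta_j)\geq2\int_0^{\epsilon_j}\sqrt{6/r}\;dr=4\sqrt{6\,\epsilon_j}.
\]
Since $\ell_0(x)<4\sqrt6$, the rays $\alpha$ and $g\beta$ admit a shortcut. The second one is directed by $g\tq_0$.
\end{proof}

\appendix
\section{Binary collisions of minimizers}
\label{app:coll}

Here we prove Proposition \ref{prop:coll}. Near a binary collision we have $U=\mu/|\xi|+V(\xi,\eta)$, with $\mu=1/\sqrt2$ and $V$ real analytic. In the coordinates $(z,\eta)$, and with the time $s$ given by $dt=|z|^2ds$, the motions of energy $h$ are the orbits on the zero level of the analytic Hamiltonian
\[
\tfrac18|p_z|^2+|z|^2\big(\tfrac12|p_\eta|^2-V-h\big)-\mu .
\]
This is the Levi-Civita regularization. At $z=0$ the derivative $z'=dz/ds$ has a fixed nonzero modulus. A curve in $Y\setminus\{0\}$ is a \emph{regularized motion} if it projects to a motion of energy $h$ outside collisions, and is an orbit of this system near each collision. A regularized motion is determined, in both time directions, by any nontrivial piece of it.

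\begin{lemma}\label{lem:LC}
A minimizer in $Y\setminus\{0\}$ is a regularized motion in the interior of its domain.
\end{lemma}

\begin{proof}
The collision times form a closed null set, and outside this set the projection is a motion of energy $h$. Let $t=0$ be a collision time. Variations of $\eta$ alone are allowed near $t=0$. They show that $\ddot\eta=\nabla_\eta V$ in the weak sense, so $\eta$ is of class $C^2$. Then $\frac12|\dot\xi|^2-\mu/|\xi|$ is bounded near $t=0$, and outside collisions
\[
\frac12\frac{d^2}{dt^2}|\xi|^2=\frac{\mu}{|\xi|}+O(1)>0 .
\]
So no interval without collisions near $t=0$ has collisions at both ends. Hence the collision is isolated.

The integral $\int dt/|\xi|$ is finite, so the collision occurs at a finite value of $s$, say $s=0$. On each side, the regularized orbit extends to $s=0$. The two limit states have the same $\eta$ and $\dot\eta$, and derivatives $z'_-$ and $z'_+$ of the same nonzero modulus. It remains to show that $z'_-=z'_+$.

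The $\ell_h$-length of the arc $|s|\leq\epsilon$ is at least
\[
2\sqrt{2\mu}\int|dz|=2\sqrt{2\mu}\,\big(|z'_-|+|z'_+|\big)\,\epsilon+o(\epsilon).
\]
We compare it with another curve with the same ends. First we follow the chord from $z(-\epsilon)$ to $z(\epsilon)$ with $\eta$ fixed. This has $\ell_h$-length $2\sqrt{2\mu}\,|z'_-+z'_+|\,\epsilon+o(\epsilon)$. Then we move $\eta$ to its final value with $z$ fixed. The displacement is $O(\epsilon^3)$ and $U=O(\epsilon^{-2})$, so this adds $O(\epsilon^2)$. Minimality now gives $z'_-=z'_+$.
\end{proof}

The next lemma is a version of Mather's crossing argument. It reflects, in the covering, the uniqueness of the Busemann function with a given limit shape proved in \cite{MV3}.

\begin{lemma}\label{lem:cross}
Two lines from the same $\tp$ which have a point in common coincide up to time translation.
\end{lemma}

\begin{proof}
Let $\gamma$ and $\bar\gamma$ be the lines, with $\gamma(0)=\bar\gamma(0)$, and let $x$ and $\bar x$ be their projections. By (H2), $d=\bar x-x$ is bounded as $t\to-\infty$. Hence $\ddot d=O(|t|^{-3})$, and $\dot d=O(t^{-2})$.

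On $[-2T,-T]$ let $\lambda$ be the affine function which goes from $0$ to $1$. For large $T$, the curves $x+\lambda d$ and $\bar x-\lambda d$ lie in a narrow cone around $p$, and we lift them to the sheet of $\tp$. The first one switches from $\gamma$ to $\bar\gamma$, and the second from $\bar\gamma$ to $\gamma$. With $y=\frac{d}{dt}(\lambda d)=O(1/T)$, the sum of their kinetic energies exceeds that of $x$ and $\bar x$ by $\norm y^2-\inner{\dot d}{y}=O(T^{-2})$. The potentials also change by $O(T^{-2})$. So the sum of the two actions changes by $O(1/T)$.

We compare $\gamma|_{[-2T,1]}$ with the curve which switches to $\bar\gamma$, follows it until $t=0$, and then follows $\gamma$. We compare $\bar\gamma|_{[-2T,1]}$ with the curve which switches to $\gamma$, follows it until $t=-1$, and then goes to $\bar\gamma(1)$ with least action. Adding the two inequalities and letting $T\to\infty$, we get
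\[
\calA(\gamma|_{[-1,0]})+\calA(\bar\gamma|_{[0,1]})\leq\tphi(\gamma(-1),\bar\gamma(1)).
\]
So the concatenation of these two arcs is a minimizer. By Lemma \ref{lem:LC} it is a regularized motion. It shares a piece with each of the two lines, which therefore coincide.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coll}]
For a positive integer $R$, let $\Sigma_R$ be the set of states with $r=R$ and $\dot r<0$ whose past is free of collisions and belongs to the beam of $-p$. By (H3), it is an analytic manifold of dimension three. For $\beta\in\Sigma_R$, let $\gamma_\beta$ be the maximal regularized motion which lifts this past and comes from the direction $\tp$. Since $r^2$ is a strictly convex function of time, different points of $\Sigma_R$ give different orbits. By Lemma \ref{lem:LC}, every line from $\tp$ is a $\gamma_\beta$ for some $R$ and some $\beta\in\Sigma_R$.

The final velocity is an analytic function of $\beta$ on the open set where $\gamma_\beta$ is hyperbolic in the future. It maps null sets to null sets of $S$. So it suffices to show that the points $\beta$ for which $\gamma_\beta$ is a line with a collision form a null set in $\Sigma_R$.

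Consider a collision of some $\gamma_{\beta_0}$. The regularized flow is transverse there to the hypersurface $\operatorname{Re}(\bar zz')=0$, which contains all the collision states. For $\beta$ in a connected neighborhood $\mathcal V$ of $\beta_0$, the orbit $\gamma_\beta$ crosses this hypersurface at a nearby state, whose position $(z(\beta),\eta(\beta))$ depends analytically on $\beta$. Countably many such charts account for all the collisions of all the orbits.

Let $E\subset\mathcal V$ be the Borel set of those $\beta$ for which $\gamma_\beta$ is a line and $z(\beta)=0$. By Lemma \ref{lem:cross}, the map $\eta:\mathcal V\to\C$ is injective on $E$. Outside a closed null set, this analytic map has constant rank, which is at most two. There it is locally a projection with fibers of positive dimension. Each fiber meets $E$ at most once, so $E$ is a null set by Fubini's theorem.
\end{proof}

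\end{document}
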